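\documentclass[11pt]{amsart}

\usepackage[letterpaper,centering,margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\title[The twisted completion theorem for proper actions]{The twisted completion theorem for proper actions of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fr}{\mathfrak}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\isom}{\approx}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
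\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
The Atiyah--Segal completion theorem holds in twisted $K$-theory for compact
Lie groups, but it can fail for proper actions of non-compact ones. We prove
that it holds over a finite proper $G$-CW complex if and only if some
equivariant cohomology class is positive on all isotropy Lie algebras. We also
show that such a class exists in degree four if and only if there are enough
equivariant vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which proper actions of Lie groups
satisfy the twisted Atiyah--Segal completion theorem. Let $G$ be a Lie group,
not necessarily compact or connected. A \emph{finite proper $G$-CW complex}
$X$ is one built from finitely many cells $G/H\times D^n$ with $H$ compact. A
class $p\in H^{2k}_G(X;\R)$ restricts at each $x\in X$ to an invariant
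polynomial $p_x$ of degree $k$ on the Lie algebra of the isotropy group $G_x$.
We call $p$ \emph{positive} if $k\geq1$ and every $p_x$ is strictly positive
away from the origin.

\begin{theorem}
\label{mainthm}
Let $G$ be a Lie group and let $X$ be a finite proper $G$-CW complex. The
following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a positive class.
\item[(b)] For every finite proper $G$-CW complex $Y$ with a $G$-map to $X$,
and every twisting $\tau$ with class in $H^1_G(Y;\Z/2)\oplus H^3_G(Y;\Z)$, the
projection $\pi:EG\times Y\to Y$ induces an isomorphism
\[
K^{\tau+*}_G(Y)^\wedge_{I_X}\xrightarrow{\,\isom\,}
K_G^{\pi^*(\tau)+*}(EG\times Y)=K^{\tau+*}(EG\times_GY).
\]
\item[(c)] Statement \textup{(b)} holds when $Y$ is an orbit of $X$ and $\tau=0$.
\item[(d)] For every $x\in X$, the ring $R(G_x)$ is a finite $K^0_G(X)$-module.
\end{enumerate}
\end{theorem}

\noindent
Here $I_X\subset K^0_G(X)$ is the ideal of classes of virtual dimension zero
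at every point, and the map in (b) is the continuous extension of $\pi^*$. If
$G$ is compact and $X=\pt$, an invariant inner product is a positive class,
and (b) is Lahtinen's twisted form \cite{La} of the theorem of Atiyah and
Segal \cite{AS1}.

For non-compact $G$, vector bundles of finite rank need not generate
$K^0_G(X)$ \cite{LO}. The degree of the positive class decides whether there
are enough of them. Call a $G$-vector bundle $V$ of finite rank
\emph{faithful} if each $G_x$ acts faithfully on $V_x$. Let $J_X\subset I_X$
be the ideal generated by the classes $[V]-\dim V$ of all bundles of finite
rank.

\begin{theorem}
\label{bundlethm}
For $G$ and $X$ as above, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a positive class in $H^4_G(X;\R)$.
\item[(b)] $X$ has a faithful $G$-vector bundle.
\item[(c)] Statement \textup{(b)} of Theorem~\ref{mainthm} holds with $J_X$ in
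place of $I_X$.
\end{enumerate}
\end{theorem}

Letting $X$ vary, we obtain a criterion on the group alone.

\begin{corollary}
\label{groupcor}
The completion theorem, in the form of Theorem~\ref{mainthm}\textup{(b)},
holds for all finite proper $G$-CW complexes $X$ if and only if some class in
$H^4(BG;\R)$ is positive definite on the Lie algebra of a maximal compact
subgroup of $G^0$.
\end{corollary}

The completion theorem was extended to proper actions of discrete groups by
L\"uck and Oliver \cite{LO}. B\'arcenas and Vel\'asquez \cite{BV} added
twistings, for discrete groups with a finite model for $\underline EG$. The
results closest to ours are Cantarero's twisted completion theorem for Lie
groupoids \cite{Ca} and the theorems of Arano and Kubota in $KK$-theory
\cite[\S5]{AK}. Both assume a supply of vector bundles: the former assumes
Bredon-compatibility, and the latter a faithful bundle. For finite proper
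$G$-CW complexes, Theorem~\ref{bundlethm} says when such a supply exists, and
Theorem~\ref{mainthm} replaces it by a necessary and sufficient condition. The
new condition is strictly weaker, and it is not automatic.

\begin{example}
Let $G=\T^2\rtimes SL_2(\Z)$ and let $S\subset\T^2$ be the circle in the
direction $(1,0)$. To the orbit $G/\T^2$ attach three cells $G/S\times D^1$.
Use the projection at one end of each. At the other ends use elements of
$SL_2(\Z)$ carrying $(1,0)$ to $(0,1)$, $(1,1)$ and $(1,-1)$. By
Mayer--Vietoris, a homogeneous polynomial on $\R^2$ comes from $H^*_G(X;\R)$
exactly when it takes the same value at these four vectors. Thus
$x^4-x^2y^2+y^4$ gives a positive class, and the completion theorem holds over
$X$. The parallelogram law rules out a positive class of degree four, so $X$
has no faithful bundle.

If instead we attach one cell $G/\T^2\times D^1$ using an element of infinite
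order, as in the counterexample of \cite{LO}, there is no positive class and
the completion theorem fails.
\end{example}

Pardon \cite{Pa} proved that orbispaces with finite isotropy groups have
enough vector bundles under mild hypotheses. He conjectured that for compact
Lie isotropy groups the question is purely cohomological
\cite[Remark 1.7]{Pa}. Our proof of Theorem~\ref{bundlethm} confirms this for
finite cell complexes. It also extends, for Lie groups, a recent theorem of
Thom \cite{Th} on amalgams of compact groups; see Remark~\ref{stackrem}.

Once condition (d) of Theorem~\ref{mainthm} is known, the completion theorem
follows from the case of an orbit, which we take from \cite{La}. The work lies
in constructing $K$-theory classes from a positive class, and we do this in two
independent ways. In degree four we build a vector bundle cell by cell, by
means of an interpolation theorem for characters. In general there may be too
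few bundles, and we use transfers from the fixed sets of tori.

Lie groups are assumed second countable. By the slice theorem \cite{Pal}, a
finite proper $G$-CW complex defines a local quotient groupoid, and we use the
twisted $K$-theory of such groupoids constructed in \cite{FHT}. Untwisted
$K$-theory of more general proper $G$-spaces is that of \cite{EM1}. Both
theories are given by equivariant families of Fredholm operators.

Section~\ref{fin} relates the completion theorem to condition (d).
Section~\ref{four} treats classes of degree four and proves
Theorem~\ref{bundlethm}. Section~\ref{gen} finishes the proofs of
Theorem~\ref{mainthm} and Corollary~\ref{groupcor}.

\section{A convenient finiteness condition}
\label{fin}

We use the following results of Segal \cite[\S\S1, 3]{Se} about a compact Lie
group $H$ with augmentation ideal $I_H$. The ring $R(H)$ is finitely
generated. If $H'\subset H$ is closed, then $R(H')$ is a finite $R(H)$-module,
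and its $I_H$-adic and $I_{H'}$-adic topologies agree. Finally, $R(H)$ embeds
in the product of the representation rings of finitely many closed abelian
subgroups, the Cartan subgroups.

We write $w_x\in R(G_x)$ for the fibre at $x$ of a class $w\in K^0_G(X)$.
Fibres, and the polynomials $p_x$, are constant up to conjugation along an
open cell. In particular positivity is an open condition in the
finite-dimensional space $H^{2k}_G(X;\R)$, so \emph{we may always take positive
classes to be rational}.

Call an ideal $\fr a\subset I_X$ \emph{large} if $\fr aR(G_x)$ contains a
power of $I_{G_x}$ for every $x$. Since $R(G_x)$ is a Noetherian Jacobson
ring, this says that each of its maximal ideals containing $\fr a$ contains
$I_{G_x}$.

\begin{proposition}
\label{propcompl}
Suppose that condition \textup{(d)} of Theorem~\ref{mainthm} holds. Then
$K^0_G(X)$ is a finitely generated ring, and the groups $K_G^{\tau+*}(Y)$ in
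\textup{(b)} are finite modules over it. Moreover, \textup{(b)} holds with any
large ideal $\fr a$ in place of $I_X$.
\end{proposition}

\begin{proof}
As $X$ has finitely many cells, all the $R(G_x)$ are finite over one finitely
generated subring $B$ of $K^0_G(X)$. If $G/H$ is an orbit in $Y$, then $H$
lies in some $G_x$, and $K_G^{\tau+*}(G/H)=K_H^{\tau+*}(\pt)$ is finite over
$R(H)$ by \cite[Lemma 12]{La}. By induction on cells, $K_G^{\tau+*}(Y)$ is
finite over $B$. The case $Y=X$ shows that $K^0_G(X)$ is finitely generated.

Let $P_\alpha$ run over the finite subcomplexes of a countable CW model for
$EG\times_GY$. The image of $\fr a$ in $K^0(P_\alpha)$ is nilpotent, so there
is a natural map of pro-modules
\begin{equation}
\label{promap}
\{K_G^{\tau+*}(Y)/\fr a^nK_G^{\tau+*}(Y)\}_n\longrightarrow
\{K^{\tau+*}(P_\alpha)\}_\alpha .
\end{equation}
For $Y=G/H$ we may replace $\fr a$ by $I_H$, since $\fr a$ is large. The map is
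then a pro-isomorphism by \cite{La}: see the proof of Theorem~8 there, and
recall that every twisting of a point comes from a graded central extension.
Attaching a cell gives long pro-exact sequences on both sides of
\eqref{promap}, on the left by the Artin--Rees lemma. By the five lemma,
\eqref{promap} is always a pro-isomorphism. Its target is therefore
Mittag--Leffler, and passing to limits proves the claim.
\end{proof}

\begin{lemma}
\label{lemlarge}
If condition \textup{(d)} holds, then $I_X$ is large.
\end{lemma}

\begin{proof}
We may assume that $X/G$ is connected. A maximal ideal of $R(G_x)$ containing
$I_X$ lies over a maximal ideal $\fr m=(I_X,\ell)$ of $K^0_G(X)$, where $\ell$
is a prime. Hats will denote $\fr m$-adic completion, which is exact on the
modules below by Proposition~\ref{propcompl}. If a compact subgroup $H$ fixes a
point of $X$, then $\widehat{R(H)}$ is a product of local rings, one for each
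maximal ideal over $\fr m$. Let $e_H$ be the idempotent belonging to
$(I_H,\ell)$. For $H'\subset H$, the only maximal ideal of $R(H')$ over
$(I_H,\ell)$ is $(I_{H'},\ell)$. Hence $e_H$ restricts to $e_{H'}$.

We claim that for every subcomplex $X'$ there is an idempotent in
$\widehat{K^0_G(X')}$ with fibres $e_{G_y}$. Suppose this is known for $X'$,
and let $X''=X'\cup(G/H\times D^n)$. The idempotent for $X'$ and $e_H$ have the
same image in $\widehat{K^0_H(S^{n-1})}$, because their images are idempotents
which agree modulo nilpotents. The map from $\widehat{K^0_G(X'')}$ to the
Mayer--Vietoris fibre product is onto, and its kernel has square zero. So the
pair lifts to an idempotent, proving the claim.

The ring $\widehat{K^0_G(X)}$ is local, so the idempotent obtained for $X$ is
$1$. Thus $(I_{G_x},\ell)$ is the only maximal ideal of $R(G_x)$ over $\fr m$.
\end{proof}

Next we show that our conditions are necessary.

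\begin{proposition}
\label{propnec}
If statement \textup{(c)} of Theorem~\ref{mainthm} holds with an ideal
$\fr a\subset I_X$ in place of $I_X$, then $\fr a$ is large. If $I_X$ is
large, then $X$ has a positive class. If $J_X$ is large, then $X$ has a
faithful bundle.
\end{proposition}

\begin{proof}
Let $H=G_x$. By \cite{AS1}, statement (c) says that
$R(H)^\wedge_{\fr a}\to R(H)^\wedge_{I_H}$ is an isomorphism. A maximal ideal
containing $\fr a$ generates a proper ideal in the source, hence in the
target. It must therefore contain $I_H$.

Suppose $I_X$ is large. Let $T$ be a maximal torus of $G_x$, and let
$\fr b\subset H^*(BT;\Q)$ be the ideal generated by the restrictions of the
classes of positive degree on $X$. For each character $\mu$ of $T$, some power
$(\mu-1)^j$ lies in $I_XR(T)$. The leading term of the Chern character shows
that $c_1(\mu)^j\in\fr b$. So $\fr b$ has no non-zero zero in $\fr t$. Treating
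each cell in this way, we find finitely many classes $p_i$ of positive even
degrees with no common non-zero zero in any isotropy Lie algebra. A sum of even
powers of the $p_i$, all of the same degree, is positive.

Suppose $J_X$ is large. Then no $h\neq1$ in $G_x$ acts trivially on the fibres
of all bundles, since otherwise $I_{G_x}$ would vanish at $h$. Closed subgroups
of $G_x$ satisfy the descending chain condition, so some bundle is faithful at
$x$. Take the sum of such bundles over the cells.
\end{proof}

Both of the remaining sections use the following test for integrality. The
division argument in its proof goes back to Bieri and Strebel \cite{BS}. From
now on we write the characters of a compact abelian Lie group $T$ as $e^\mu$,
$\mu\in\hat T$, with $e^\mu(\exp t)=e^{2\pi i\ip\mu t}$ for $t\in\fr t$. An
element of $\C[\hat T]$ is \emph{$t$-monic} if it equals $1$ plus a linear
combination of characters $e^\mu$ with $\ip\mu t<0$.

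\begin{lemma}
\label{lemint}
Let $\Bbbk$ be $\Z$ or $\C$, and let $\cA\subset\Bbbk[\hat T]$ be a
$\Bbbk$-subalgebra. Suppose that for each unit vector $t\in\fr t$ there are a
$t$-monic element $y_t\in\Bbbk[\hat T]$ and a subring $B_t$ such that
$\Bbbk[\hat T]$ is integral over $B_t$, and $y_t^jb$ is integral over $\cA$ for
all $j\geq1$ and $b\in B_t$. Then $\Bbbk[\hat T]$ is integral over $\cA$.
\end{lemma}

\begin{proof}
If $r^n+b_1r^{n-1}+\dots+b_n=0$ with $b_j\in B_t$, then $y_tr$ satisfies the
monic equation with coefficients $y_t^jb_j$. So the ideal $\fr b$ generated by
all the $y_t$ consists of elements integral over $\cA$.

Modulo $y_t$, a character $e^\lambda$ is a combination of the
$e^{\lambda+\mu}$ with $e^\mu$ occurring in $y_t-1$. If $|\lambda|$ is large and
the direction of $\lambda$ is close to $t$, then $|\lambda+\mu|<|\lambda|$ for
all these $\mu$. By compactness of the unit sphere, $\Bbbk[\hat T]/\fr b$ is
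spanned by the finitely many characters in some ball. Hence every
$r\in\Bbbk[\hat T]$ satisfies $P(r)\in\fr b$ for some monic polynomial $P$ over
$\Bbbk$, and $r$ is integral over $\cA$.
\end{proof}

\section{The case of a class of degree four}
\label{four}

We shall deduce Theorem~\ref{bundlethm} from a statement about characters.
Call a compact Lie group $U$ \emph{quasi-connected} if it is generated by $U^0$
and its centre. Let $T$ be the subgroup generated by a maximal torus and the
centre, and let $W$ be the Weyl group of $U^0$. Then $R(U)=\Z[\hat T]^W$. The
irreducible characters $\chi_\lambda$ are indexed by the dominant
$\lambda\in\hat T$ and are given by Weyl's formula.

A \emph{diagram} $\cD$ consists of finitely many vertices and edges. A
\emph{vertex} $v$ is a quasi-connected group $U_v$ together with a
$W_v$-invariant inner product on $\fr t_v$ which is rational on the kernel of
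$\exp$. An \emph{edge} is a compact abelian Lie group $A$ with two injective
homomorphisms $\iota:A\to T_v$ and $\iota':A\to T_{v'}$, its \emph{ends},
which induce the same inner product on the Lie algebra $\fr a$. We allow $v=v'$.

Fix $N\geq1$. A family $f=(f_v)$ with $f_v\in\C\otimes R(U_v)$ is
\emph{admissible} if the following hold for every edge.
\begin{enumerate}
\item[(A1)] $f_v\circ\iota=f_{v'}\circ\iota'$.
\item[(A2)] For each $a\in A$, the Taylor polynomial of degree $<N$ of the
function $y\mapsto f_v(\iota(a)\exp y)$ on
$\fr a^\perp\subset\fr t_v$ is a polynomial in $|y|^2$. The same holds for
$\iota'$.
\end{enumerate}
The admissible families form a $\C$-algebra $\cA$. It is closed under complex
conjugation and under $f(g)\mapsto f(g^k)$ for $k\in\Z$. Hence exterior and
symmetric powers of admissible families of representations are admissible.

\begin{theorem}
\label{keythm}
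For any diagram and any $N$, every finite set of irreducible representations
of the groups $U_v$ is contained in an admissible family of representations.
\end{theorem}

The difficulty is that we need actual representations and not virtual ones. We
first show how the theorem is used. The plan of extending a bundle over one
cell at a time, while controlling its Chern character, is Pardon's \cite{Pa}.
For finite isotropy groups, natural operations are used to remove the
obstructions in \cite{BL}.

\begin{proof}[Proof of Theorem \ref{bundlethm} assuming Theorem \ref{keythm}]
Let $V$ be a faithful bundle, which we may take to be Hermitian of constant
rank $m$. Then $\ch_2V$ is positive. Also, $V$ defines a ring map
$R(U(m))\to K^0_G(X)$ taking $I_{U(m)}$ into $J_X$. Segal's results, applied to
$G_x\subset U(m)$, show that condition (d) of Theorem~\ref{mainthm} holds and
that $J_X$ is large. Thus (b) implies (a), and it implies (c) by
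Proposition~\ref{propcompl}. Proposition~\ref{propnec} shows that (c)
implies~(b).

Now let $q\in H^4_G(X;\Q)$ be positive. By induction on cells we construct a
faithful bundle $V$ such that $\ch_2V$ is a positive rational multiple of $q$.
Let $X=X'\cup(G/H\times D^n)$, and suppose $V$ has been constructed on $X'$.
Note that if $N\geq3$, condition (A2) for an edge with $A=1$ forces $\ch_2$ of
an admissible representation to be a multiple of $|y|^2$.

If $n=0$, apply Theorem~\ref{keythm} to the single vertex $H^0$, with the inner
product $q$ and one trivial edge. We get a faithful representation of $H^0$
with $\ch_2$ a positive rational multiple of $q$. Since $q$ is $H$-invariant,
the induced representation of $H$ has the same properties. Taking multiples of
it and of $V$ makes the two constants agree.

Let $n\geq1$. Adding trivial bundles, we make $V$ Hermitian of constant rank
$m$. It pulls back to an $H$-bundle on the trivial $H$-space $S^{n-1}$. The
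class $\ch_2$ of this bundle is pulled back from $BH$, since $q$ extends over
the disc. For a Cartan subgroup $A\subset H$ and a component $S$ of $S^{n-1}$,
the weights of $V$ give an embedding $\iota_S:A\to\T^m\subset U(m)$. The
standard inner product pulls back to $2\ch_2V$ on $\fr a$, independently of $S$.
Form the diagram with the one vertex $U(m)$, all edges
$(A,\iota_S,\iota_{S'})$, and a trivial edge.

Let $\tilde S\to S$ be the product of the flag bundles of the $A$-weight
subbundles of $V$. Over $\tilde S$ the bundle splits into lines, whose
non-equivariant Chern classes form a vector
$\omega\in H^2(\tilde S;\R)\otimes\R^m$. As a polynomial in $\xi\in\fr a$,
\[
2\ch_2V=|\iota_S\xi|^2+2\ip{\iota_S\xi}\omega+|\omega|^2 .
\]
This class comes from $BA$, so $\omega\in H^2(\tilde S;\R)\otimes\fr a^\perp$
and $|\omega|^2=0$. Take $N\geq3$ larger than the dimensions of all the
$\tilde S$, and let $\Psi$ be a faithful admissible representation of $U(m)$.
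The Chern character of the associated bundle $\Psi(V)$ in
$H^*(\tilde S;\C)\otimes R(A)$ is the function
\[
a\longmapsto\Psi\bigl(\iota_S(a)\exp(\omega/2\pi i)\bigr)=\Psi(\iota_S(a)).
\]
Here the left side is defined by Taylor expansion, and the equality holds by
(A2). By (A1) the result does not depend on $S$. Pulling back to $\tilde S$ and
restricting to Cartan subgroups are injective. So the class of $\Psi(V)$ in
$K^0(S^{n-1})\otimes R(H)$ lies in $1\otimes R(H)$.

Write $\Psi(V)=\bigoplus_\sigma V_\sigma\otimes\sigma$ on $S^{n-1}$, where
$\sigma$ runs over the irreducible representations of $H$ that occur. Each
$V_\sigma$ is stably trivial of constant rank. After replacing $\Psi$ by a
multiple, each has rank at least $n$ and is therefore trivial. So $\Psi(V)$
extends to a faithful bundle $\bar V$ on $X$.

Because of the trivial edge, $\ch_2\bar V-cq$ vanishes on $X'$ for some
rational $c>0$. This difference therefore comes from
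$H^4_G(X,X';\Q)=H^{4-n}(BH;\Q)$, which is zero unless $n$ is $2$ or $4$. In
those cases, changing the trivializations of the $V_\sigma$ changes
$\ch_2\bar V$ by any integral combination of the classes
$\ch_{2-n/2}(\sigma)$. These classes span $H^{4-n}(BH;\Q)$. This is clear for
$n=4$. For $n=2$ the group is dual to $\fr h^H$ after tensoring with $\R$, and a
non-zero element of $\fr h^H$ acts on some $\sigma$ by a non-zero scalar. Thus,
after replacing $\bar V$ by a multiple to clear denominators, we can make the
difference zero.
\end{proof}

\begin{remark}
\label{stackrem}
The proof that (a) and (b) are equivalent uses only clutching of bundles and
the cohomology sequence of a cell attachment. It therefore applies unchanged to
any topological stack built from finitely many cells $D^n\times[\pt/H]$, with
$H$ compact Lie, along representable maps. The case of two $0$-cells and one
$1$-cell reads as follows. Two compact Lie groups with a common closed subgroup
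$H$ have embeddings in a unitary group agreeing on $H$ if and only if their Lie
algebras have invariant inner products agreeing on $\fr h$. For $H=S^1$,
$SU(2)$ and $SO(3)$, where the condition is automatic, this was proved by Thom
\cite{Th} in answer to a question of Bergman.
\end{remark}

We turn to the proof of Theorem~\ref{keythm}, which is by induction on the
largest rank of the groups $U_v$. A high power of a suitable admissible function
will have only very small negative coefficients. We shall remove these using
admissible families that come from diagrams of smaller rank. If all the ranks
are zero, there are no unit vectors $t$ below, and the inductive hypothesis is
not used.

Add to $\cD$ the edges $(T_v,\mathrm{id},w)$ for $w\in W_v$; this does not
change $\cA$. Use the inner products to regard the differential of a weight as
a vector in $\fr t_v$.

Let $t$ be a unit vector in some $\fr t_{v_0}$, and let $L$ be the closure of
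$\exp(\R t)$. We define a diagram $\cD_t$. Its vertices are the injective
homomorphisms $\phi:L\to T_v$, for all $v$, which are isometric on Lie
algebras. There are finitely many, since a lattice has finitely many vectors of
a given length. The group at $\phi$ is the centralizer $Z_\phi$ of $\phi(L)$ in
$U_v$. It is quasi-connected with the same subgroup $T_v$, and its Weyl group
$W_\phi$ is the stabilizer of $t_\phi=d\phi(t)$. Each edge $(A,\iota,\iota')$
of $\cD$ and each isometric embedding $\psi:L\to A$ give an edge
$(A,\iota,\iota')$ of $\cD_t$ joining $\iota\psi$ to $\iota'\psi$. We write
$\phi_0$ for the inclusion of $L$ in $T_{v_0}$.

As the inner products are rational, for sufficiently divisible $m$ there are
$W_\phi$-invariant homomorphisms $\pi_\phi:T_v\to L$ whose differentials are $m$
times the orthogonal projections. Invariant characters of $T_v$ extend to
$Z_\phi$, and hence so does $\pi_\phi$. The maps $\pi_{\iota\psi}\iota$ and
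$\pi_{\iota'\psi}\iota'$ from $A$ to $L$ have the same differential. Raising
all the $\pi_\phi$ to a common power, we arrange that these maps are equal. In
particular $(e^u\circ\pi_\phi)_\phi$ is admissible for $\cD_t$ for each
$u\in\hat L$.

\begin{lemma}
\label{lemderived}
Each irreducible representation $\sigma$ of a group $Z_\phi$ is contained in an
admissible family of representations for $\cD_t$, on every member of which $L$
acts by the same character as on $\sigma$.
\end{lemma}

\begin{proof}
Let $U'_\phi\subset Z_\phi$ be the kernel of $\pi_\phi$. It contains the
commutator subgroup, so it is quasi-connected. We have
$Z_\phi=U'_\phi\cdot\phi(L)$, and the two factors meet in the $m$-torsion
subgroup $\phi(L[m])$. The groups $U'_\phi$ and the kernels $A'\subset A$ of the
maps $\pi_{\iota\psi}\iota$ form a diagram of smaller rank, with the same spaces
$\fr a^\perp$. By induction, $\sigma|U'_\phi$ lies in an admissible family $V'$
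for this diagram.

Let $L$ act on $\sigma$ by $e^u$. In each member of $V'$ take the summand on
which $L[m]$ acts by $e^u$, and extend it by letting $L$ act by $e^u$. The
resulting characters are
\[
V_\phi(g\,\phi(l))=\frac{e^u(l)}{|L[m]|}\sum_{z\in L[m]}e^{-u}(z)\,
V'_\phi(g\,\phi(z)),\qquad g\in U'_\phi,\ l\in L.
\]
Since $A=A'\cdot\psi(L)$ and $\psi(L[m])\subset A'$, the family $V$ is
admissible.
\end{proof}

Let $\fr n_\phi$ be the sum of the root spaces of $U_v$ with
$\ip\alpha{t_\phi}<0$; it is a representation of $Z_\phi$. If
$\iota:A\to T_v$ is an end in $\cD$ with $\phi(L)\not\subset\iota(A)$, then some
character of $T_v$ is trivial on $\iota(A)$ and negative on $t_\phi$. So by
Lemma~\ref{lemderived} we can fix an admissible family of representations $E$
for $\cD_t$ such that
\begin{itemize}
\item all weights of $E_\phi$ are negative on $t_\phi$;
\item $E_\phi$ contains $\fr n_\phi$;
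\item $E_\phi$ has a weight trivial on $\iota(A)$ whenever
$\phi(L)\not\subset\iota(A)$.
\end{itemize}
Put $\Delta=\lambda_{-1}(E)^N$, where $\lambda_s=\sum s^j\Lambda^j$. For a
family $f$ on $\cD_t$, define
\[
(\Tr f)_v=\sum_{\phi:L\to T_v}f_\phi|T_v .
\]

\begin{lemma}
\label{lemtrace}
If $f$ is admissible for $\cD_t$, then $\Tr(\Delta f)\in\cA$.
\end{lemma}

\begin{proof}
Consider an end $\iota:A\to T_v$. If $\phi(L)\not\subset\iota(A)$, then
$\Delta_\phi$ vanishes to order $N$ along $\iota(A)$, so this term does not
affect (A1) or (A2). The other terms are indexed by the isometric embeddings
$\psi:L\to A$, and they satisfy (A1) and (A2) one at a time. Condition (A1) for
the added edges shows that $(\Tr\Delta f)_v$ is $W_v$-invariant.
\end{proof}

In what follows $\chi_\lambda$ also denotes the family which is $\chi_\lambda$
at the vertex of $\lambda$ and zero elsewhere. We write $f\geq f'$ if $f-f'$ has
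non-negative coefficients in this basis. The letter $C$ denotes constants which
may change from line to line.

\begin{lemma}
\label{lemshell}
There are $\delta>0$, $C$ and $R_0$ with the following property. For each
dominant $\lambda$ with $|\lambda|>R_0$ there is $\nu_\lambda\in\cA$ with
integer coefficients such that
\[
\nu_\lambda\geq\chi_\lambda-\chi_{\mu_1}-\dots-\chi_{\mu_s},
\qquad s\leq|\lambda|^C,\quad|\mu_j|\leq(1-\delta)|\lambda|.
\]
\end{lemma}

\begin{proof}
Write $R=|\lambda|$. By compactness it suffices to fix a dominant unit vector
$t$, and to treat those $\lambda$ with $R$ large and
$|\lambda-Rt|\leq\epsilon R$, for some $\epsilon\in(0,1)$ of our choice.

Choose $u\in\hat L$ with $|mu-Rt|\leq C$. Then
$\lambda'=\lambda-u\circ\pi_{\phi_0}$ is dominant for $Z_{\phi_0}$, and
$|\lambda'|\leq\epsilon R+C$. It is a sum of $k\leq C(|\lambda'|+1)$ members of a
fixed finite set of $Z_{\phi_0}$-dominant weights. To see this, write it as a
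non-negative real combination of linearly independent generators of the
dominant cone, and subtract the integer parts. By Lemma~\ref{lemderived}, a
fixed admissible family $V'$ contains the irreducible representations with these
highest weights. Put
\[
V_\phi=(e^u\circ\pi_\phi)\otimes\Sym^kV'_\phi .
\]
Multiplying highest weight vectors shows that $V_{\phi_0}$ contains the
irreducible representation of highest weight $\lambda$. Moreover
$\dim V_\phi\leq R^C$, and the weights of $V_\phi$ lie within $C(\epsilon R+1)$
of $Rt_\phi$, with $C$ independent of $\epsilon$.

Let $\kappa>0$ be small. Choose $\epsilon$ so that this distance is at most
$\kappa^2R$ for large $R$. Set $n=\lceil\kappa R\rceil$ and
\[
f=\Delta\cdot V\cdot\sum_{j\leq n}\Sym^j(E^{\oplus(N+1)}),\qquad
\nu_\lambda=\Tr f\in\cA .
\]
The series $\sum s^j\Sym^j$ is the inverse of $\lambda_{-s}$. Collecting terms
by their total degree in $E_\phi$ and $\fr n_\phi$, we obtain
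\begin{equation}
\label{koszul}
\lambda_{-1}(\fr n_\phi)f_\phi=
V_\phi\cdot\sum_{j\leq n}\Sym^j(E_\phi/\fr n_\phi)+r_\phi .
\end{equation}
Here $r_\phi$ is a signed sum of representations of $Z_\phi$ of total dimension
at most $R^C$. Each of their weights is a weight of $V_\phi$ plus between $n+1$
and $n+C$ weights of $E_\phi$.

Choose $a,b>0$ so that the weights $\beta$ of every $E_\phi$ satisfy
$\ip\beta{t_\phi}\leq-a$ and $|\beta|\leq b$. For large $R$, all weights $\mu$
on the right of \eqref{koszul} satisfy
\begin{equation}
\label{near}
|\mu-Rt_\phi|\leq(\kappa^2+2b\kappa)R,
\end{equation}
and those in $r_\phi$ satisfy
\[
|\mu|^2\leq R^2\bigl(1+2\kappa^2-2a\kappa+(\kappa^2+2b\kappa)^2\bigr).
\]
We take $\kappa$ so small that the last bracket equals $(1-\delta)^2$ with
$\delta>0$, and that \eqref{near} forces $\ip\alpha\mu>0$ for every root with
$\ip\alpha{t_\phi}>0$.

Each $W_v$-orbit of vertices of $\cD_t$ contains exactly one $\phi$ with
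$t_\phi$ dominant. By (A1) for the added edges, the orbit contributes
$\sum_{w\in W_v/W_\phi}w(f_\phi)$ to $\nu_\lambda$. Let $\chi^\phi_\mu$ be an
irreducible character of $Z_\phi$ occurring on the right of \eqref{koszul}. By
our choice of $\kappa$, its highest weight $\mu$ is dominant for $U_v$. Weyl's
formula then gives
\[
\sum_{w\in W_v/W_\phi}w\bigl(\chi^\phi_\mu/\lambda_{-1}(\fr n_\phi)\bigr)
=\chi_\mu .
\]
So the contribution of the orbit is obtained from \eqref{koszul} by replacing
each $\chi^\phi_\mu$ with $\chi_\mu$. The first term of \eqref{koszul} gives an
actual representation, which contains $\chi_\lambda$ when $\phi=\phi_0$. The
second gives at most $R^C$ terms $\pm\chi_\mu$ with $|\mu|\leq(1-\delta)R$.
\end{proof}

\begin{lemma}
\label{lempeak}
There is $h\in\cA$ with $h(g^{-1})=h(g)$ such that each $h_v$ takes values in
$(0,1]$, equals $1$ precisely at the identity, and has negative definite Hessian
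there.
\end{lemma}

\begin{proof}
We first apply Lemma~\ref{lemint} to the image of $\cA$ in $\C[\hat T_{v_0}]$.
Take $y_t=\Delta_{\phi_0}$, and let $B_t$ consist of the $f_{\phi_0}$ with $f$
admissible for $\cD_t$. Every character of $T_{v_0}$ is a weight of such a
family of representations $V$. It is therefore a root of a monic polynomial with
coefficients $\pm\Lambda^jV_{\phi_0}\in B_t$. For admissible $f$, all the power
sums $\Tr((\Delta f)^j)$ lie in $\cA$. By Newton's identities,
$(\Delta f)_{\phi_0}$ is integral over $\cA$. Thus Lemma~\ref{lemint} applies,
and $\prod_v\C[\hat T_v]$ is a finite $\cA$-module. By the Artin--Tate lemma,
$\cA$ is a finitely generated algebra, and $M=\prod_v\C\otimes R(U_v)$ is a
finite $\cA$-module.

Let $\fr i\subset\cA$ be the ideal of families vanishing at the identity of each
$U_v$. It has finite codimension, so its zero set $\Sigma_v$ in the
complexification of $T_v$ is finite. Choose $f\in M$ agreeing to a high order
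with $|\log g|^2$ at the identity, and with $1$ at the other points of each
$\Sigma_v$. This is possible by the Chinese remainder theorem and averaging over
$W_v$.

Let $\cC$ be the product, over all ends, of the rings of polynomials on
$\fr a^\perp$ with coefficients in $\C[\hat A]$, taken modulo terms of degree
$\geq N$. Taylor expansion is a ring map $M\to\cC$ which makes $\cC$ a finite
module. Conditions (A1) and (A2) define a subring $\cC_0\subset\cC$ with preimage
$\cA$. So $M/\cA$ is a submodule of the finite $\cA$-module $\cC/\cC_0$.

For each edge choose $d_0,d_1\in\C[\hat A]$ as follows. At the identity they
agree to a high order with $|\log a|^2$ and $1$. At the other complex points
sent into some $\Sigma_v$ by one of the ends, they agree to a high order with $1$
and $0$. The expressions $d_0+d_1|y|^2$ define an element $d\in\cC_0$. Near the
identity we have
\[
|\log(\iota(a)\exp y)|^2=|\log a|^2+|y|^2 .
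\]
Hence $f-d$ vanishes to a high order at each of the finitely many zeros of
$\fr i\cC$. Given $k$, we can therefore arrange that $f-d\in\fr i^k\cC$. For
large $k$, the Artin--Rees lemma now gives $f\in\cA+\fr i^3M$.

So there is $f'\in\cA$ with $f'(\exp y)=|y|^2+O(|y|^3)$ which equals $1$ at the
other points of the $\Sigma_v$. Let $b_1,\dots,b_r$ generate $\fr i$. For large
$c$, the function $f''=\operatorname{Re}f'+c\sum|b_j|^2$ is positive except for a
non-degenerate zero at each identity. Take
$h(g)=1-\epsilon(f''(g)+f''(g^{-1}))$ with $\epsilon>0$ small.
\end{proof}

The last ingredient is a saddle point estimate of a standard kind.

\begin{lemma}
\label{lembulk}
Write $h^n=\sum c_n(\lambda)\chi_\lambda$. The coefficients are real and vanish
for $|\lambda|>Cn$. For large $n$ they are all at least $-e^{-n^{1/6}}$. For each
fixed $\lambda$ we have $c_n(\lambda)\geq n^{-C}$ when $n$ is large.
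\end{lemma}

\begin{proof}
The first assertion follows from $h(g^{-1})=\overline{h(g)}$ and from adding
weights. Work at one vertex, with group $U$ of dimension $d$, and let
$|\lambda|\leq Cn$. Give $\fr u$ the invariant Euclidean norm for which
$\log h(\exp Y)=-\|Y\|^2/2+O(\|Y\|^3)$. Outside the image of the ball of radius
$n^{-3/8}$ we have $h^n\leq e^{-n^{1/4}/3}$.

Near the identity, Haar measure is a constant times $j(Y)^2dY$, where $j$ is
invariant and analytic with $j(0)=1$. Kirillov's formula \cite{Ki} states that
\[
j(Y)\chi_\lambda(\exp Y)=\chi_\lambda(1)\int_{U^0}
e^{2\pi i\ip{\lambda+\rho}{\mathrm{Ad}_gY}}\,dg,
\]
where $\rho$ is half the sum of the positive roots. Let $\xi\in\fr u$ represent
the linear form $2\pi(\lambda+\rho)/\sqrt n$. Rescaling gives, for a constant
$c>0$,
\[
\frac{c_n(\lambda)}{\chi_\lambda(1)}=c\,n^{-d/2}\int_{\|Y\|\leq n^{1/8}}
e^{-Y\cdot Y/2-i\xi\cdot Y}(1+r_n(Y))\,dY+O(e^{-n^{1/4}/3}).
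\]
Here $1+r_n(Y)=h(\exp(Y/\sqrt n))^n\,j(Y/\sqrt n)\,e^{Y\cdot Y/2}$. The function
$r_n$ is holomorphic and $O(n^{-1/8})$ on the complex ball of radius $2n^{1/8}$.

Shift the contour by $-i\eta$, where $\eta$ has the direction of $\xi$ and length
$\min(\|\xi\|,n^{1/10})$. The boundary of the ball contributes
$O(e^{-n^{1/4}/3})$. If $\|\xi\|\leq n^{1/10}$, the shifted integral is
\[
e^{-\|\xi\|^2/2}\bigl((2\pi)^{d/2}+o(1)\bigr),
\]
uniformly in $\xi$. This dominates the errors, so $c_n(\lambda)>0$. For fixed
$\lambda$ we have $\xi\to0$, which gives the last assertion. If
$\|\xi\|>n^{1/10}$, the shifted integrand is bounded by
$2e^{-\|Y\|^2/2-n^{1/5}/2}$. Since $\chi_\lambda(1)\leq n^C$, we then get
$|c_n(\lambda)|\leq e^{-n^{1/6}}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{keythm}]
Enlarge $R_0$ so that $R_0\geq2$ and the given representations have highest
weights of norm at most $R_0$. Let $\theta=\sum_{|\mu|\leq R_0}\chi_\mu$. Given
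$\lambda$ with $|\lambda|>R_0$, add to $\nu_\lambda$ the families $\nu_{\mu_j}$
for those $\mu_j$ in Lemma~\ref{lemshell} with $|\mu_j|>R_0$, and repeat. The
process ends after $O(\log|\lambda|)$ rounds. It produces $\nu'_\lambda\in\cA$
with
\[
\nu'_\lambda\geq\chi_\lambda-e^{C(\log|\lambda|)^2}\theta .
\]
Now consider
\[
f=h^n+e^{-n^{1/6}}\sum_{R_0<|\lambda|\leq Cn}\nu'_\lambda\in\cA .
\]
For large $n$, its coefficients outside the ball of radius $R_0$ are
non-negative by Lemma~\ref{lembulk}. Those inside the ball are at least
$n^{-C}-e^{-n^{1/6}+C(\log n)^2}$, which is positive.

Admissibility is a system of linear equations over $\Q$ in the coefficients,
because the inner products are rational. Hence $f$ can be approximated by
admissible families with rational coefficients and the same support. A close
approximation has positive coefficients on this support, and a multiple of it is
the required family.
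\end{proof}

\section{The general case}
\label{gen}

We now show that a positive class of any degree implies condition (d) of
Theorem~\ref{mainthm}. We argue by induction on the largest rank of an isotropy
group, for all Lie groups at once. The inductive hypothesis gives classes on the
fixed set of a torus, and we shall transfer these to $X$.

For a locally compact proper $G$-space $Y$, write
$K^*_{G,c}(Y)=K_*(C_0(Y)\rtimes G)$. Its elements in degree zero are equivariant
Fredholm families which are invertible outside a cocompact set \cite{EM1}. We
omit the subscript $c$ when $Y$ is cocompact. We need two standard properties.

First, the theory is continuous. A class on a closed cocompact subspace extends
to a neighbourhood, and a class which vanishes on the subspace vanishes on a
neighbourhood. It follows from a finite covering that a class with zero fibres
on a cocompact space is nilpotent.

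Second, for every class $w$ and every $j\geq1$ there is a class with fibres
$\Lambda^j(w_y)$. It is the alternating part of the $j$-th graded tensor power
of a Fredholm family representing $w$, as in \cite{At}.

Let $p\in H^{2k}_G(X;\Q)$ be positive. Fix $x\in X$, a maximal torus
$T\subset G_x$ and a non-zero $t\in\fr t$. Let $L$ be the closure of $\exp(\R t)$
and let $Z$ be its centralizer in $G$. Put
\[
F=\{y\in X^L : p_y|\fr l=p_x|\fr l\}.
\]
The polynomial $p_y|\fr l$ is a locally constant $Z$-invariant function of $y$.
So $F$ is $Z$-invariant, and it is open and closed in $X^L$.

\begin{lemma}
\label{lemfixed}
The space $F$ is a finite proper $Z$-CW complex. It carries $Z$-line bundles
$\ell_1,\dots,\ell_d$ on which $L$ acts by characters forming a basis of
$\hat L\otimes\Q$. As a $Z/L$-complex, it has a positive class.
\end{lemma}

\begin{proof}
The tangent spaces of the manifold $(G/H)^L$ are spanned by $\fr z=\fr g^L$, so
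its $Z$-orbits are open. Thus $X^L$ is a proper $Z$-CW complex, and $F$ is a
subcomplex. The orbit of $gH$ is determined by the conjugacy class of the
homomorphism $L\to H$, $l\mapsto g^{-1}lg$. Conjugate this homomorphism into a
maximal torus of $H$. For a cell of $F$, the values of $p$ on the images of a
basis of the lattice of $L$ are prescribed. As $p$ is positive and homogeneous,
this leaves finitely many possibilities. So $F$ is finite.

Write $F_{hZ}$ for the Borel construction. The multiplication $L\times Z\to Z$
induces a map $BL\times F_{hZ}\to F_{hZ}$. Pull $p$ back along it, take the
component in $H^{2k-2}(BL)\otimes H^2(F_{hZ})$, and evaluate the first factor at
a rational $\xi\in\fr l$. We get a class in $H^2_Z(F;\Q)$ whose restriction to
$\fr l$, at every point, is the derivative of $p_x|\fr l$ at $\xi$. These
derivatives span $\fr l^*$. Indeed, if they all kill $\eta$, then so does the
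derivative at $\eta$, by continuity, and Euler's identity gives $p_x(\eta)=0$.
Every class in $H^2_Z(F;\Z)$ comes from an equivariant line bundle, by induction
on cells from the case of compact groups \cite[Proposition 6.3]{AS3}. This gives
the $\ell_i$.

The map $F_{hZ}\to F_{h(Z/L)}$ has fibre $BL$. By the Leray--Hirsch theorem, $p$
is a polynomial in the $c_1(\ell_i)$ over $H^*_{Z/L}(F;\Q)$. Let $p_0$ be its
constant term. At $y\in F$, the common kernel of the $c_1(\ell_i)$ in $\fr z_y$
maps isomorphically onto $\fr z_y/\fr l$, and on this kernel $p_0$ agrees with
$p$. So $p_0$ is positive.
\end{proof}

The isotropy groups $Z_y/L$ have smaller rank than the largest rank occurring in
$X$. By induction, all the rings $R(Z_y/L)$ are finite over some finitely
generated subring $B_0$ of $K^0_{Z/L}(F)$.

\begin{lemma}
\label{lemsupport}
There are a closed $Z$-cocompact neighbourhood $X_0$ of $F$, a subring
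$B\subset K^0_Z(X_0)$ and a class $w\in K^0_{Z,c}(\operatorname{int}X_0)$ with
the following properties. The ring $R(T)$ is integral over $B$, the fibres of
$w$ vanish outside $F$, and $w_x|T$ is $t$-monic.
\end{lemma}

\begin{proof}
Extend the generators of $B_0$ and the classes $\ell_i^{\pm1}$ to a
neighbourhood of $F$. At each $y\in F$ choose a compact slice $S_y$ for the
action of $Z$ on $X$. Take it so small that $S_y\cap X^L\subset F$ and that the
extended classes restrict to constant classes in $K^0_{Z_y}(S_y)$. Finitely many
of the sets $ZS_y$ have interiors covering $F$. Let $X_0$ be their union, and let
$B$ be the ring generated by the extended classes. The map $T\to T/L\times\T^d$
given by the $\ell_i$ has finite kernel, so $R(T)$ is integral over $B$.

Let $y\in F$, and let $A\subset Z_y$ be a closed abelian subgroup not containing
$L$. Choose a character $e^\alpha$ of $AL$ which is trivial on $A$ and has
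$\ip\alpha t<0$. After passing to a positive multiple of $\alpha$, we find a
monomial $\ell$ in the $\ell_i^{\pm1}$ on which $L$ acts by $e^\alpha$. Then
$\beta=e^\alpha\ell_y^{-1}$ is a character of $AL/L\subset Z_y/L$. It satisfies
an equation $\beta^n+b_1\beta^{n-1}+\dots+b_n=0$ with $b_j\in B_0$. On $A$ we
have $\beta=\ell_y^{-1}$. So the fibre at $y$ of
\begin{equation}
\label{factor}
1+b_1\ell+\dots+b_n\ell^n
\end{equation}
vanishes on $A$. Its fibre at $x$ is $t$-monic on $T$, since $L$ acts trivially
on the $b_j$.

Each $S_y$ has finitely many $Z_y$-orbit types. Indeed, its preimage in a closed
cell $G/H\times D^n$ is compact, and $Z_y$ acts smoothly on $G/H$. For
$z\in S_y\setminus F$, the group $Z_z\subset Z_y$ does not contain $L$. Multiply
the elements \eqref{factor} for the Cartan subgroups of these finitely many
groups, over the finitely many chosen slices. Lift the product to $\Phi\in B$.
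For $z\in S_y$ we have $\Phi_z=\Phi_y|Z_z$, so the fibres of $\Phi$ vanish
outside $F$. Hence a power of $\Phi$ vanishes on the boundary of $X_0$, and it
lifts to the required class $w$.
\end{proof}

Let $\cA\subset R(T)$ be the image of $K^0_G(X)$ under restriction to $x$ and to
$T$. It is closed under exterior powers. The next lemma uses a fibrewise form of
Segal's smooth induction \cite{Se}.

\begin{lemma}
\label{lemtransfer}
If the fibres of $w\in K^0_{Z,c}(X)$ vanish outside $F$, then $w_x|T$ is integral
over $\cA$.
\end{lemma}

\begin{proof}
Let $Q=G/Z$. The operator $\operatorname{ad}t$ on $\fr g/\fr z$ commutes with $Z$
and is semisimple with non-zero imaginary eigenvalues. So it determines a
$G$-invariant almost complex structure on $Q$. As $Q\times X$ is a proper
$G$-space, the fibres of $Q\times X\to X$ have an invariant family of Hermitian
metrics. The fibrewise Dolbeault operator defines an index map
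$K^0_{G,c}(Q\times X)\to K^0_G(X)$, which over $x$ is the equivariant index
$K^0_{G_x,c}(Q)\to R(G_x)$; see \cite{CS} and the last section of \cite{EM2}.
Regard $w$ as a class on $G\times_ZX=Q\times X$, and let $\Tr w\in K^0_G(X)$ be
the index of $w\cdot\lambda_{-1}(T^*Q)$.

We compute $(\Tr w)_x|T$ by the fixed point formula \cite{AS2}. The normal Euler
classes cancel, so a component $Q'$ of $Q^T$ contributes
$\int_{Q'}\ch(w)\,c_{\mathrm{top}}(Q')$. Here $\ch(w)$ has compact support and
coefficients in $R(T)$. Only its degree zero part matters. At $gZ\in Q'$ this
part is the element $w(g)\in R(T)$ obtained by conjugating and restricting
$w_{g^{-1}x}$. It vanishes unless $g^{-1}x\in F$. In that case $gLg^{-1}$ is a
torus in $G_x$ commuting with $T$. It therefore lies in $T$, and $gZ$ is an
isolated fixed point. The set $\Sigma=\{gZ\in Q^T:g^{-1}x\in F\}$ is compact, as
$F$ is $Z$-cocompact, and so it is finite. Thus
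\begin{equation}
\label{trace}
\sum_{gZ\in\Sigma}w(g)=(\Tr w)_x|T\in\cA .
\end{equation}

Newton's identities would now give integrality over $\cA\otimes\Q$. To avoid
denominators, note that for an element $r$ of a $\lambda$-ring there is a unique
factorization
\[
1-rs=\prod_{n\geq1}\lambda_{-s^n}(a_n(r)).
\]
Solving recursively shows that $a_n(r)$ is a universal integral polynomial
without constant term in the $\Lambda^jr$, $j\geq1$. So there are classes in
$K^0_{Z,c}(X)$ with fibres $a_n(w_y)$, and \eqref{trace} applies to them. It
follows that the polynomial
\[
\prod_{gZ\in\Sigma}(1-w(g)s)=
\prod_{n\geq1}\lambda_{-s^n}\Bigl(\sum_{gZ\in\Sigma}a_n(w(g))\Bigr)
\]
has coefficients in $\cA$. Hence each $w(g)$ is integral over $\cA$, and
$w(1)=w_x|T$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Proposition~\ref{propcompl} and Lemma~\ref{lemlarge} show that (d) implies (b).
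Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{propnec}.

Assume (a), and keep the notation above. For each non-zero $t\in\fr t$, take $w$
and $B$ from Lemma~\ref{lemsupport}. The classes $w^jb$, for $j\geq1$ and
$b\in B$, extend by zero to $X$, and Lemma~\ref{lemtransfer} applies to them. By
Lemma~\ref{lemint}, $R(T)$ is integral over $K^0_G(X)$. If $T$ is trivial this is
obvious, which starts the induction.

Let $A$ be a Cartan subgroup of $G_x$ with $m$ components. As $A^0$ is conjugate
into $T$, the ring $R(A^0)$ is integral over $K^0_G(X)$. Pulling back along the
$m$-th power map $A\to A^0$ sends $b_x|A^0$ to $\psi^m(b_x)|A$. The Adams
operation $\psi^m$ is an integral polynomial in exterior powers, so this again
comes from $K^0_G(X)$. The same map sends $e^\mu|A^0$ to $e^{m\mu}$. Thus every
character of $A$ is integral over $K^0_G(X)$. Since $R(G_x)$ embeds in a finite
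product of the rings $R(A)$, it is integral as well. Being a finitely generated
ring, it is a finite module. This proves~(d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{groupcor}]
Let $H$ be a maximal compact subgroup of $G^0$. It is connected, and every
connected compact subgroup of $G$ is conjugate into it. So a class in
$H^4(BG;\R)$ which is positive on $\fr h$ pulls back to a positive class on every
$X$.

Conversely, suppose that every $X$ has a positive class. Let $P$ be the
normalizer of $H$ in $G$. Then $G=G^0P$. Also $(P\cap G^0)/H=(G^0/H)^H$ is
contractible, because $G^0/H$ is $H$-equivariantly diffeomorphic to a
representation \cite{Ab}. Hence $BP\simeq BG$. Now $BP$ is the directed union of
the Borel constructions of the complexes $X=G\times_PY$. Here $Y$ runs over the
finite subcomplexes of $E(P/H)$ which contain a base point and have connected
quotient.

Each such $X$ has a positive class of degree four. To see this, write
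$X=G\times_{P'}Y'$, where $Y'$ is a component of $Y$ and $P'$ is its stabilizer.
All isotropy groups of $Y'$ equal $H$. Let $L$ be the identity component of the
centre of $H$. The group $P'$ preserves a lattice and a positive polynomial on
$\fr l$, so the centralizer $Z$ of $L$ has finite index in $P'$. Apply
Lemma~\ref{lemfixed} to $P'$ acting on $Y'$, where $F=Y'$. Push the resulting
line bundles forward along the finite covering $P'\times_ZY'\to Y'$, and add the
adjoint bundle with fibre $\fr h\otimes\C$. The Lie algebra $\fr h$ acts
faithfully on the fibres of the sum, so its class $\ch_2$ is positive.

The kernel of $H_4(BH;\R)\to H_4(BG;\R)$ is finite-dimensional, so it already
dies in one of these Borel constructions. For that $X$, the groups $H^4_G(X;\R)$
and $H^4(BG;\R)$ have the same image in $H^4(BH;\R)$. This image therefore
contains a positive definite form.
\end{proof}

\end{document}
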